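\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The time of the global avalanche in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random field Ising model, the spin at a vertex $x$ is subject to an external field $M+\eps h_x$, where the $h_x$ are independent standard Gaussians. As $M$ increases, the ground state changes by flipping sets of spins called \emph{avalanches}.

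Ding, Yang and Zhuang proved that for $d\geq 3$ and small $\eps$, a single avalanche flips most of the $d$-dimensional torus of side $N$, at a time $M_\star$ with $|M_\star|\leq N^{-d/2}\log N$. They left open whether $N^{d/2}M_\star$ has a limit law. We show that it converges to a centred Gaussian, and give a formula for the variance. This variance is strictly larger than the value $\eps^2$ predicted by the total field. The result also holds at low positive temperatures and with free boundary conditions.

As a consequence, we determine how the finite-volume Gibbs measures at $M=0$ depend on $N$. Almost surely their limit points are exactly the plus state and the minus state, and the proportion of volumes in each state converges in law to a Brownian occupation time.
\end{abstract}

{\small\textbf{Keywords:} random field Ising model, avalanches, finite-size scaling, metastates}

\section{Introduction}
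\subsection{Background}
The random field Ising model is the basic example of a system in which quenched disorder competes with ferromagnetic order. Imry and Ma~\cite{IM} predicted that a weak random field destroys long-range order in dimension two but not in higher dimensions. The first prediction was confirmed by Aizenman and Wehr~\cite{AW}. The second was confirmed by Imbrie~\cite{Imbrie} at zero temperature and by Bricmont and Kupiainen~\cite{BK} at low temperature. Ding and Zhuang~\cite{DZ} later found a short proof of long-range order, which Ding, Liu and Xia~\cite{DLX} extended to all temperatures below the critical temperature of the pure model.

For $d\geq 3$, then, the infinite-volume magnetisation jumps as the mean of the field passes through zero. In a finite sample the disorder favours one of the two phases, and the jump is displaced by a random amount. This paper is about the law of that displacement. We begin by defining the model.

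Let $\Lambda_N=\{1-\lceil N/2\rceil,\dots,\lfloor N/2\rfloor\}^d$. These boxes have $N^d$ vertices and increase to $\Z^d$. Let $G_N$ be either the grid on $\Lambda_N$ (\emph{free} boundary conditions) or the torus on $\Lambda_N$ (\emph{periodic} boundary conditions), with the same choice for all $N\geq3$. For $N\leq 2$ take the grid. Given a field $g\in\R^{\Lambda_N}$, the energy of a configuration $\sigma\in\{-1,1\}^{\Lambda_N}$ is
\[
H_g(\sigma)=-\sum_{xy\in E(G_N)}\sigma_x\sigma_y-\sum_{x\in\Lambda_N}g_x\sigma_x .
\]
The \emph{Gibbs measure} $\mu_g$ at inverse temperature $\beta$ is proportional to $e^{-\beta H_g}$. We allow $\beta=\infty$, in which case $\mu_g$ is uniform on the minimisers of $H_g$, the \emph{ground states}.

Let $h=(h_x)_{x\in\Z^d}$ be independent standard Gaussians and let $\eps>0$. We write $\mu_{N,M}$ for the Gibbs measure with field $g_x=M+\eps h_x$, and $S=\sum_{x\in\Lambda_N}\sigma_x$ for the magnetisation. We write $\mu^+$ and $\mu^-$ for the infinite-volume plus and minus states at $M=0$, which are functions of $h$, and set $m=\E\mu^+(\sigma_0)$.

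\begin{definition}[Switching field]
The \emph{switching field} of $G_N$ is the random variable
\[
M_N:=\inf\left\{M\in\R:\ \mu_{N,M}(S>0)\geq \tfrac12\right\}.
\]
\end{definition}

Suppose that $\beta=\infty$. Almost surely the ground state is unique for all but finitely many $M$, and it increases from all minus to all plus as $M$ increases. One thinks of $M$ as time, and calls a set of spins that flip at the same time an \emph{avalanche}. Ding, Yang and Zhuang~\cite{DYZ} studied this evolution on the torus. They showed that with high probability all avalanches have size $O(\log N)$ if $d=2$, or if $d\geq3$ and $\eps$ is large. If $d\geq 3$ and $\eps$ is small, they showed that with high probability there is a \emph{global avalanche} containing most of the spins, and that its time $M_\star$ satisfies $|M_\star|\leq N^{-d/2}\log N$. They suggested that the following question should have a positive answer (see the discussion after~\cite[Theorem 1.2]{DYZ}).

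\begin{problem}[Ding, Yang and Zhuang]\label{prob:DYZ}
For $d\geq3$ and small $\eps$, does $N^{d/2}M_\star$ converge in law to a non-degenerate random variable?
\end{problem}

An older question concerns the sign of the switching field. Fix $h$, set $M=0$ and let $N$ grow. The boundary conditions favour neither phase, so $\mu_{N,0}$ should keep moving between $\mu^+$ and $\mu^-$. This is an instance of the \emph{chaotic size dependence} of Newman and Stein~\cite{NS92}. Such behaviour is described by \emph{metastates}, which are probability measures on Gibbs measures. The metastate of Aizenman and Wehr~\cite{AW} is obtained by taking a limit of the joint law of $(h,\mu_{N,0})$ and conditioning on $h$. The \emph{empirical metastate} of Newman and Stein~\cite{NS97} is
\[
\kappa_N:=\frac1N\sum_{n=1}^N\delta_{\mu_{n,0}} .
\]
For the mean-field model, the random limit states were found by Amaro de Matos, Patrick and Zagrebnov~\cite{APZ}, and K\"ulske~\cite{Kulske} showed that $\kappa_N$ obeys an arcsine law. On the lattice, van Enter, Neto\v{c}n\'y and Schaap~\cite{ENS} analysed chaotic size dependence when the disorder is confined to the boundary. A two-state picture has long been expected for bulk disorder too (see~\cite{Bovier} for background), but we know of no solution to the following problem.

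\begin{problem}[Metastate problem]\label{prob:meta}
For $d\geq 3$, at weak disorder and low temperature, determine the limit points of $(\mu_{N,0})_{N\geq1}$ and the limit law of $\kappa_N$.
\end{problem}

The closest fluctuation results concern free energies with prescribed boundary spins. Aizenman and Wehr~\cite{AW} used a martingale decomposition to bound from below the fluctuations of the difference between the plus and minus free energies. Chatterjee~\cite{Chatterjee} proved a central limit theorem for the free energy with plus or minus boundary conditions. Neither result locates $M_N$: changing the boundary conditions can change the free energy by order $N^{d-1}$, whereas $M_N$ is decided at order $N^{d/2}$.

\subsection{Contributions of this paper}
All our results are for $d\geq3$ and
\begin{equation}\label{eq:regime}
0<\eps\leq c_0,\qquad 1/c_0\leq\beta\leq\infty,
\end{equation}
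where $c_0=c_0(d)\in(0,1)$ is a sufficiently small constant. They hold for both free and periodic boundary conditions. Let $B$ be a standard Brownian motion independent of $h$. The main theorem gives the limit law of the switching field.

\begin{theorem}\label{thm:clt}
There is a constant $v=v(d,\beta,\eps)$ with $\eps<v\leq \eps/\sqrt m$ such that, for all fixed $t_1,\dots,t_k>0$,
\[
\Bigl(-t_i^d\,N^{d/2}M_{\lceil t_iN\rceil}\Bigr)_{i=1}^k\ \longrightarrow\ \bigl(vB(t_i^d)\bigr)_{i=1}^k
\]
in law as $N\to\infty$. In particular, $N^{d/2}M_N$ converges in law to a centred Gaussian of variance $v^2$.
\end{theorem}

\noindent The constant $v$ is given in terms of $\mu^+$ and $\mu^-$ in~\eqref{eq:psi}. Our second theorem describes what happens at the switching field.

\begin{theorem}\label{thm:jump}
The following hold.
\begin{enumerate}
\item Let $\beta=\infty$. With high probability there is an avalanche of size $(m+o(1))N^d$ at time $M_N$, and every other avalanche has size $O\bigl((\log N)^{d/(d-2)}\bigr)$.
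\item Let $\beta<\infty$ and fix $u\in\R$. Then $N^{-d}\mu_{N,\,M_N+uN^{-d}}(S)\to m\tanh(\beta mu)$ in probability.
\end{enumerate}
\end{theorem}

\noindent By (i) we have $M_\star=M_N$ with high probability, so Theorem~\ref{thm:clt} solves Problem~\ref{prob:DYZ}. By (ii), the transition has the same width $N^{-d}$ and the same profile as a first-order transition without disorder~\cite{BKo}, although its position fluctuates on the much larger scale $N^{-d/2}$.

We also solve Problem~\ref{prob:meta}. Let $s_N=+$ if $M_N<0$ and $s_N=-$ otherwise. We regard $\mu_{N,0}$ as a measure on $\{-1,1\}^{\Z^d}$ by fixing the spins outside $\Lambda_N$, and give spaces of measures their weak topologies.

\begin{theorem}\label{thm:meta}
The following hold.
\begin{enumerate}
\item Almost surely $\mu_{N,0}(f)-\mu^{s_N}(f)\to0$ for every local function $f$, and the set of limit points of $(\mu_{N,0})_{N\geq 1}$ is $\{\mu^+,\mu^-\}$.
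\item The pair $(h,\mu_{N,0})$ converges in law to $(h,\mu^\xi)$, where $\xi$ is a uniform sign independent of $h$. Thus the Aizenman--Wehr metastate is $\frac12\delta_{\mu^+}+\frac12\delta_{\mu^-}$.
\item The pair $(h,\kappa_N)$ converges in law to $\bigl(h,\,W\delta_{\mu^+}+(1-W)\delta_{\mu^-}\bigr)$, where
\[
W=\int_0^1\mathbf 1\{B(t^d)>0\}\,dt .
\]
\end{enumerate}
\end{theorem}

\noindent In the mean-field model the phase is, with high probability, given by the sign of the total field. On the lattice this rule fails with a probability that does not tend to zero.

\begin{proposition}\label{prop:sign}
The probability that $s_N$ differs from the sign of $\sum_{x\in\Lambda_N}h_x$ tends to $\frac1\pi\arccos(\eps/v)$, which is positive.
\end{proposition}

Our proofs use~\eqref{eq:regime} to rule out macroscopic interfaces. We expect the conclusions to hold more widely.

\begin{conjecture}
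Theorems~\ref{thm:clt} and~\ref{thm:meta} hold for all $(\beta,\eps)$ with $\eps>0$ in the interior of the region where $m>0$.
\end{conjecture}

\noindent Ding, Yang and Zhuang also ask whether there is a global avalanche in the zero-temperature Glauber evolution, which follows local minimisers of the energy. Our results do not address that question.

\subsection{Organisation of the paper}
In Section~\ref{sec:key} we prove Theorem~\ref{thm:key}, which identifies the Gibbs measure on each side of $M_N$ and expresses $M_N$ as a difference of two free energies on $G_N$. In Section~\ref{sec:main} we approximate this difference by the sum of a stationary field, and deduce Theorems~\ref{thm:clt} and~\ref{thm:jump}. Section~\ref{sec:meta} contains the proofs of Theorem~\ref{thm:meta} and Proposition~\ref{prop:sign}.

\subsection{Notation}
The symbols $\P$ and $\E$ refer to $h$, and $\|\cdot\|$ is the norm of $L^2(\P)$. Constants $c,C,C_0,C_1$ are positive and depend only on $d$; the first two may change from line to line. Landau notation refers to $N\to\infty$ with $d,\beta,\eps$ fixed, and we assume throughout that $N$ is large.

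For $A\subseteq\Lambda_N$, let $\partial A$ be the set of edges of $G_N$ with exactly one end in $A$. If $g$ is a vector indexed by $\Lambda_N$, then $g^A$ is obtained by negating its coordinates in $A$. A \emph{minus cluster} of $\sigma$ is a component of the subgraph of $G_N$ induced by the minus spins, and \emph{plus clusters} are defined likewise. The \emph{free energy} is
\[
F(g)=\beta^{-1}\log\sum_\sigma e^{-\beta H_g(\sigma)},
\]
read as $-\min H_g$ when $\beta=\infty$. It is even, convex and $1$-Lipschitz for the $\ell^1$ norm, and $(\mu_g(\sigma_x))_x$ is a subgradient at $g$.

For finite $U\subset\Z^d$, let $\mu^\pm_{U,M}$ be the Gibbs measure with field $M+\eps h$ in which all spins outside $U$ are fixed to $\pm1$. We use the domain Markov property and the usual monotonicity in the field and in the boundary spins~\cite[Chapter 3]{FV}, both of which persist at $\beta=\infty$. In particular, $\mu^+_{U,M}$ stochastically increases with $M$ and decreases with $U$, and $\mu^+_{U,0}$ decreases to $\mu^+$ as $U\uparrow\Z^d$. Hence
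\[
m_j:=\E\mu^+_{[-j,j]^d,0}(\sigma_0)
\]
decreases to $m$. Ding and Zhuang~\cite[Theorem 1.1]{DZ} proved that for $d\geq3$ we have $m\to1$ as $(\eps,1/\beta)\to(0,0)$, the case $\beta=\infty$ included. We choose $c_0$ so that
\begin{equation}\label{eq:m}
m\geq 3/4 .
\end{equation}
Statements about the minus phase follow from those about the plus phase by negating $\sigma$, $h$ and $M$.

\section{When plus overtakes minus: the switching field as a free energy difference}\label{sec:key}
Set
\[
a=N^{-d/2}\log N,\qquad w=N^{-d}(\log N)^2,\qquad \lambda=C_0(\log N)^{d/(d-2)},\qquad r=\lceil(\log N)^4\rceil,
\]
where $C_0$ is a large constant. Since $d\geq3$, we have $aN\to0$ and $\lambda=o(r)$. Let $\Omega^+$ be the set of configurations in which every minus cluster has at most $\lambda$ vertices, and define $\Omega^-$ symmetrically. Finally let
\[
Y_N=F(a+\eps h)-F(-a+\eps h).
\]
This section is devoted to the following result, in which $w/\infty=0$ and the error terms are deterministic and uniform in $M$.

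\begin{theorem}\label{thm:key}
With probability $1-O(N^{-2})$ the following hold.
\begin{enumerate}
\item $|M_N|\leq a/2$.
\item If $s\in\{+,-\}$ and $M\in[-a,a]$ satisfy $s(M-M_N)>w/\beta$, then
\[
\mu_{N,M}(\Omega^s)=1-O(N^{-2d})\qquad\text{and}\qquad \mu_{N,M}(S)=s\,m_rN^d+O(N^{d-3/4}).
\]
\item $Y_N=-2m_rN^dM_N+o(N^{d/2})$.
\end{enumerate}
\end{theorem}

The proof has three steps. A Peierls argument shows that, for all $M\in[-a,a]$ at once, large clusters of both signs are unlikely to coexist. Monotonicity then compares the system with one of two finitely dependent fields, according to which sign has no large clusters. This shows that the magnetisation is nearly a step function of $M$, and integrating it gives (iii).

We use two standard Gaussian estimates. If $f$ is $L$-Lipschitz for the Euclidean norm, then
\begin{equation}\label{eq:conc}
\P[f(h)-\E f(h)>t]\leq e^{-t^2/(2L^2)}\qquad(t>0).
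\end{equation}
If $|f|\leq1$ and $f$ depends only on the coordinates in a finite set $Q$, then by Pinsker's inequality
\begin{equation}\label{eq:shift}
|\E f(M+\eps h)-\E f(\eps h)|\leq |M|\,|Q|^{1/2}/\eps .
\end{equation}

\subsection{Large clusters of both signs do not coexist}
The method of this subsection is that of Ding and Zhuang~\cite{DZ}, who flip the field together with the spins. It relies on the coarse-graining of Chalker~\cite{Chalker} and of Fisher, Fr\"ohlich and Spencer~\cite{FFS}, and it was adapted to the torus and to varying $M$ in~\cite{DYZ}. We give a full proof of the version we need.

The edge-isoperimetric inequality in the grid~\cite{BL} implies that every $A\subseteq\Lambda_N$ with $|A|\leq N^d/2$ satisfies
\begin{equation}\label{eq:iso}
|A|\leq C|\partial A|^{d/(d-1)},\qquad\text{and hence}\qquad |A|\leq CN|\partial A| .
\end{equation}
The same bounds hold on the torus, which has more edges. Call $A$ a \emph{droplet} if $1\leq|A|\leq N^d/2$ and both $A$ and $\Lambda_N\setminus A$ are connected in $G_N$. The next lemma uses a cycle space argument as in Tim\'ar~\cite{Timar}.

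\begin{lemma}\label{lem:walk}
Let $A$ be a droplet with $x\in A$ and $|\partial A|=n$. Then some walk from $x$ of length at most $Cn$ traverses every edge of $\partial A$. Consequently, for given $x$ and $n$ there are at most $C^n$ such droplets.
\end{lemma}
\begin{proof}
Say that two edges of $\partial A$ are linked if they lie on a common unit square, and let $\Gamma$ be a component of $\partial A$ under this relation. Each unit square contains an even number of edges of $\partial A$, all in one component. So it contains an even number of edges of $\Gamma$.

The cycle space of $G_N$ is generated by the unit squares together with, on the torus, the axis-parallel loops. If $\Gamma$ meets all these generators evenly, then it is an edge cut. As $\partial A$ is a minimal edge cut, we get $\Gamma=\partial A$. Otherwise $\Gamma$ meets some axis-parallel loop oddly. It then meets all $N^{d-1}$ loops in that direction oddly, since any two differ by a sum of unit squares. Thus either $\partial A$ has one component, or it has at most $n/N^{d-1}$.

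Each component $\Gamma$ can be traversed in $C|\Gamma|$ steps, and moving to the next takes at most $dN$ steps. If $\rho$ is the distance from $x$ to the nearest end of an edge of $\partial A$, then $A$ contains the ball of radius $\rho$ about $x$. So $c\rho^d\leq|A|$, and $\rho\leq Cn$ by~\eqref{eq:iso}. This gives the walk. The count follows because $A$ is determined by the walk and the set of steps that use $\partial A$.
\end{proof}

\begin{lemma}\label{lem:chain}
Fix $M\in\R$, and for $A\subseteq\Lambda_N$ set $\Delta_A=F(M+\eps h^A)-F(M+\eps h)$. For every $x\in\Lambda_N$ and $n\geq1$,
\[
\P\bigl[\Delta_A>n/2\text{ for some droplet }A\ni x\text{ with }|\partial A|=n\bigr]\leq C\exp\bigl(-c\,\eps^{-2}n^{(d-2)/(d-1)}\bigr).
\]
\end{lemma}
\begin{proof}
Let $A,A'\subseteq\Lambda_N$ be distinct, and condition on $h$ outside $A\triangle A'$. Negating $h$ on $A\triangle A'$ exchanges $h^A$ and $h^{A'}$. So $\Delta_A-\Delta_{A'}$ is an odd function of the remaining coordinates, and it is $2\eps|A\triangle A'|^{1/2}$-Lipschitz. By~\eqref{eq:conc},
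\begin{equation}\label{eq:incr}
\P[\Delta_A-\Delta_{A'}>t]\leq\exp\Bigl(-\frac{t^2}{8\eps^2|A\triangle A'|}\Bigr).
\end{equation}

We shall apply this along a sequence of coarser and coarser versions of a droplet. If $Q\subseteq\Lambda_N$ is a box with all sides at most $L$, and $e_Q$ edges of $\partial A$ lie inside $Q$, then
\begin{equation}\label{eq:poinc}
\min\{|Q\cap A|,|Q\setminus A|\}\leq Le_Q .
\end{equation}
Indeed, the left side is at most the $\ell^1(Q)$ distance from $\mathbf 1_A$ to its mean. Averaging in one direction at a time bounds this distance by the total length of the axis-parallel lines of $Q$ on which $\mathbf 1_A$ is not constant. There are at most $e_Q$ such lines.

Let $K=\lceil\log_2N\rceil$. Halve the sides of $\Lambda_N$ repeatedly, as evenly as possible. For each $0\leq k\leq K$ this gives a partition into boxes with sides between $2^{k-1}$ and $2^k$, which we call $k$-cells. Let $A$ be a droplet as in the statement, and let $A_k$ be the union of the $k$-cells that are more than half filled by $A$. Then $A_0=A$ and $A_K=\varnothing$. Put $A_k=\varnothing$ for $k>K$. Summing~\eqref{eq:poinc} over cells gives $|A\triangle A_k|\leq2^kn$, so
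\begin{equation}\label{eq:step}
|A_k\triangle A_{k+1}|\leq3\cdot2^kn .
\end{equation}

Call two $k$-cells a \emph{boundary pair} if they are adjacent in the grid and exactly one lies in $A_k$. Their union is a box, which by~\eqref{eq:poinc} contains at least $c2^{k(d-1)}$ edges of $\partial A$. So the number of boundary pairs is at most $b_k:=\lfloor C_1n2^{-k(d-1)}\rfloor$. Let $j$ be least with $b_j=0$. Then $2^j\leq Cn^{1/(d-1)}$. Also $A_j=\varnothing$, since $A_j$ has no boundary pair and $|A|\leq N^d/2$.

We next count the possibilities for a nonempty $A_k$ with $k<j$. Every boundary pair contains a vertex of the walk from Lemma~\ref{lem:walk}. List one such vertex for each pair, in the order visited, and repeat the last so that the list has length $b_k$. The successive displacements, starting from $x$, form a point of $\Z^{db_k}$ of $\ell^1$ norm at most $Cn$. The number of such points is at most
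\[
2^{db_k}\binom{\lceil Cn\rceil+db_k}{db_k}\leq\exp\bigl(C(k+1)b_k\bigr).
\]
A vertex lies in at most $2d$ pairs of adjacent cells, and the boundary pairs determine $A_k$ up to complementation. Therefore $(A_k,A_{k+1})$ takes at most
\begin{equation}\label{eq:entropy}
\exp\bigl(C(k+1)n2^{-k(d-1)}\bigr)\leq\exp\bigl(Cn2^{-3k/2}\bigr)
\end{equation}
values, where we used $d\geq3$.

Let $t_k=\frac n{30}\bigl(2^{-k/4}+2^{-(j-k)/4}\bigr)$, so that $\sum_{k<j}t_k\leq n/2$. Since $\Delta_\varnothing=0$, if $\Delta_A>n/2$ then $\Delta_{A_k}-\Delta_{A_{k+1}}>t_k$ for some $k<j$. By~\eqref{eq:incr} and~\eqref{eq:step}, for a given value of $(A_k,A_{k+1})$ this has probability at most
\[
\exp\Bigl(-c\,\eps^{-2}n\bigl(2^{-3k/2}+2^{-j}2^{(j-k)/2}\bigr)\Bigr).
\]
When $c_0$ is small, the first term in the exponent cancels the factor~\eqref{eq:entropy} in a union bound. Summing what remains over $k<j$, and using $n2^{-j}\geq cn^{(d-2)/(d-1)}$, proves the lemma.
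\end{proof}

\begin{lemma}\label{lem:coexist}
With probability $1-O(N^{-2})$, we have $\mu_{N,M}(\Omega^+\cup\Omega^-)\geq1-N^{-2d}$ for all $M\in[-a,a]$.
\end{lemma}
\begin{proof}
Let $\ell=(\log N)^{(d-1)/(d-2)}$. Apply Lemma~\ref{lem:chain} to every $x\in\Lambda_N$, every $n\in[\ell,dN^d]$ and every $M\in[-a,a]\cap N^{-d}\Z$. The total failure probability is at most $CN^{3d-c/\eps^2}$, which is $O(N^{-2})$ when $c_0$ is small. Suppose there is no failure.

Let $M\in[-a,a]$ be arbitrary, put $g=M+\eps h$, and let $A$ be a droplet with $n=|\partial A|\geq\ell$. Changing $M$ by at most $N^{-d}$ changes a free energy by at most $1$. The fields $g^A$ and $M+\eps h^A$ differ by $2|M|$ on $A$ and agree elsewhere. So by~\eqref{eq:iso} and $aN\to0$,
\[
F(g^A)-F(g)\leq n/2+2+2a|A|\leq n .
\]
Let $\mathcal E_A$ be the event that the ends of every edge of $\partial A$ have opposite spins. On $\mathcal E_A$ we have $H_{g^A}(\sigma^A)=H_g(\sigma)-2n$. Hence
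\[
\mu_g(\mathcal E_A)\leq\exp\bigl(-2\beta n+\beta(F(g^A)-F(g))\bigr)\leq e^{-\beta n}
\]
for finite $\beta$, and $\mu_g(\mathcal E_A)=0$ for $\beta=\infty$. By Lemma~\ref{lem:walk}, the union of these events has measure at most $N^d\sum_{n\geq\ell}C^ne^{-\beta n}\leq N^{-2d}$.

It remains to show that this union contains every $\sigma\notin\Omega^+\cup\Omega^-$. Such a $\sigma$ has a minus cluster $D$ and a plus cluster $D'$, each with more than $\lambda$ vertices. Let $V$ be the component of $G_N-D$ containing $D'$. Both $V$ and its complement are connected, and each edge of $\partial V$ joins $D$ to a plus spin. The smaller of the two sets is thus a droplet $A$ with $\sigma\in\mathcal E_A$ and $|A|>\lambda$. If $C_0$ is large, then~\eqref{eq:iso} gives $|\partial A|\geq\ell$.
\end{proof}

\subsection{Comparison with the pure phases: proof of Theorem~\ref{thm:key}}
Let $Q_x=x+[-r,r]^d$, and let $\Lambda_N^\circ$ be the set of $x$ with $x+[-r-1,r+1]^d\subseteq\Lambda_N$.

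\begin{lemma}\label{lem:compare}
Let $U\subseteq\Lambda_N$ have all its $\Z^d$-neighbours in $\Lambda_N$, and let $\sigma$ have law $\mu_{N,M}$. Obtain $\tilde\sigma$ from $\sigma$ by flipping every minus cluster that meets $\Lambda_N\setminus U$. Then, on $U$, the measure $\mu^+_{U,M}$ stochastically dominates the law of $\sigma$ and is dominated by the law of $\tilde\sigma$. If $\sigma\in\Omega^+$, then $\sigma$ and $\tilde\sigma$ agree at all vertices at distance at least $\lambda$ from $\Lambda_N\setminus U$.
\end{lemma}
\begin{proof}
The first domination is monotonicity in the boundary spins. For the second, condition on the set $D$ of flipped vertices. This fixes the spins to be minus on $D$, and plus on all other vertices that are adjacent to $D$ or lie outside $U$. It imposes nothing on the set $R\subseteq U$ of remaining vertices, none of which is adjacent to $D$. So the conditional law of $\tilde\sigma$ is $\mu^+_{R,M}$, which dominates $\mu^+_{U,M}$. The last assertion follows from the definition of $\Omega^+$.
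\end{proof}

Take $U=Q_x$ with $x\in\Lambda_N^\circ$. The lemma and its mirror image show that if $f$ is an increasing function of the spins in $x+[-r/2,r/2]^d$ and $|f|\leq1$, then
\begin{equation}\label{eq:local}
\bigl|\mu_{N,M}(f)-\mu^s_{Q_x,M}(f)\bigr|\leq2\bigl(1-\mu_{N,M}(\Omega^s)\bigr)\qquad\text{for }s\in\{+,-\}.
\end{equation}
Taking $U$ to be a union of many cubes gives control of the magnetisation.

\begin{lemma}\label{lem:two}
Fix $\delta\in(0,1/4]$. With probability $1-O(N^{-2})$, uniformly in $M\in[-a,a]$,
\[
\mu_{N,M}\bigl(\text{for some sign }s,\ \ \sigma\in\Omega^s\text{ and }|S-smN^d|\leq\delta N^d\bigr)=1-O(N^{-2d}).
\]
\end{lemma}
\begin{proof}
Let $U$ be the union of the cubes $Q_x$ with $x\in\Lambda_N^\circ\cap(2r+2)\Z^d$, and let $S_U$ be the sum of the spins in $U$. Since $\lambda=o(r)$, all but $o(N^d)$ vertices are at distance at least $\lambda$ from $\Lambda_N\setminus U$. So on $\Omega^+$, both $S_U(\sigma)$ and $S_U(\tilde\sigma)$ equal $S(\sigma)+o(N^d)$.

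Let $\nu$ be either $\mu^+_{U,a}$ or $\mu^+_{U,-a}$. No two of the cubes are adjacent, so under the averaged measure $\E\nu$ their magnetisations are independent and identically distributed. If $y+[-j,j]^d\subseteq Q_0$, then $m\leq\E\mu^+_{Q_0,0}(\sigma_y)\leq m_j$. Together with~\eqref{eq:shift}, this shows that each cube has mean magnetisation $(m+o(1))|Q_0|$. By Hoeffding's inequality,
\[
\E\,\nu\bigl(|S_U-mN^d|>\delta N^d/2\bigr)\leq2\exp(-c\delta^2N^d/r^d).
\]
By Markov's inequality, with probability $1-O(N^{-2})$ this event has measure at most $N^{-2d}$ for both choices of $\nu$.

For every $M\in[-a,a]$, Lemma~\ref{lem:compare} shows that on $U$ the law of $\sigma$ is dominated by $\mu^+_{U,a}$ and the law of $\tilde\sigma$ dominates $\mu^+_{U,-a}$. Hence
\[
\mu_{N,M}\bigl(\Omega^+\cap\{|S-mN^d|>\delta N^d\}\bigr)\leq2N^{-2d}.
\]
The same argument applies to $\Omega^-$, and Lemma~\ref{lem:coexist} finishes the proof.
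\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We work on the intersection of three events, each of probability $1-O(N^{-2})$. The first is the event of Lemma~\ref{lem:two} with $\delta=1/4$. The second is
\begin{equation}\label{eq:Ysmall}
|Y_N|\leq aN^d/4 .
\end{equation}
Its probability is controlled by~\eqref{eq:conc}, because $Y_N$ is an odd and $2\eps N^{d/2}$-Lipschitz function of $h$. The third is that
\begin{equation}\label{eq:lln}
\sum_{x\in\Lambda_N^\circ}\mu^s_{Q_x,M}(\sigma_x)=s\,m_rN^d+O(N^{d-3/4})\qquad\text{for both signs $s$ and all }M\in[-a,a].
\end{equation}
By monotonicity it is enough to check this at $M=\pm a$. By~\eqref{eq:shift}, the mean of the sum is $s\,m_rN^d+O(rN^{d-1}+ar^{d/2}N^d)$, and this error is $O(N^{d-3/4})$. Grouping the vertices by their residues modulo $2r+1$ splits the sum into $(2r+1)^d$ sums of independent bounded terms. So Hoeffding's inequality bounds the probability of a deviation of $N^{d-3/4}$ by $Cr^d\exp(-cN^{d-3/2}/r^d)$.

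Let $\widehat M$ be the point of $[-a,a]$ closest to $M_N$, and let $p(M)=\mu_{N,M}(S>0)$. We claim that for $M\in[-a,a]$,
\begin{equation}\label{eq:sharp}
p(M)\geq1-N^{-2d}\ \text{ if }M>\widehat M+w/\beta,\qquad p(M)\leq N^{-2d}\ \text{ if }M<\widehat M-w/\beta .
\end{equation}
Suppose first that $\beta=\infty$. If $M<M'$, then no ground state at $M$ has larger magnetisation than a ground state at $M'$. Hence $p=0$ below $M_N$ and $p=1$ above $M_N$, which gives~\eqref{eq:sharp}. If $\beta<\infty$, then
\begin{equation}\label{eq:odds}
\frac{d}{dM}\log\frac{p(M)}{1-p(M)}=\beta\bigl(\mu_{N,M}(S\mid S>0)-\mu_{N,M}(S\mid S\leq0)\bigr).
\end{equation}
This is positive, so $p$ is increasing and $p(M_N)=1/2$. One of the two conditioning events has measure at least $1/2$. For $M\in[-a,a]$, Lemma~\ref{lem:two} and~\eqref{eq:m} show that given this event, $|S|\geq N^d/2$ with probability $1-o(1)$. So~\eqref{eq:odds} is at least $\beta N^d/3$ on $[-a,a]$. Integrating from $\widehat M$ and using $wN^d=(\log N)^2$ gives~\eqref{eq:sharp}.

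Now let $M\in[-a,a]$ satisfy $s(M-\widehat M)>w/\beta$. By~\eqref{eq:sharp} and Lemma~\ref{lem:two}, we have $\mu_{N,M}(\Omega^s)=1-O(N^{-2d})$. Summing~\eqref{eq:local} with $f=\sigma_x$ and applying~\eqref{eq:lln}, we get $\mu_{N,M}(S)=s\,m_rN^d+O(N^{d-3/4})$. This is (ii) with $\widehat M$ in place of $M_N$. It follows that
\[
Y_N=\int_{-a}^a\mu_{N,M}(S)\,dM=-2m_rN^d\widehat M+O\bigl(aN^{d-3/4}+wN^d\bigr)=-2m_rN^d\widehat M+o(N^{d/2}).
\]
By~\eqref{eq:Ysmall} and $m_r\geq3/4$, this forces $|\widehat M|\leq a/2$. Therefore $\widehat M=M_N$, and all three parts follow.
\end{proof}

\section{Proof of Theorems~\ref{thm:clt} and~\ref{thm:jump}}\label{sec:main}
The switching field is defined implicitly, but $Y_N$ has an explicit gradient:
\begin{equation}\label{eq:grad}
\partial_xY_N:=\frac{\partial Y_N}{\partial h_x}=\eps\bigl(\mu_{N,a}(\sigma_x)-\mu_{N,-a}(\sigma_x)\bigr)\qquad\text{almost everywhere.}
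\end{equation}
By Theorem~\ref{thm:key}, the system is in the plus phase at $M=a$ and in the minus phase at $M=-a$. So the gradient should be close to $\eps\eta_x$, where
\[
\eta_x:=\mu^+(\sigma_x)-\mu^-(\sigma_x).
\]
Note that $0\leq\eta_x\leq2$ and $\E\eta_x=2m$. We recover $Y_N$ from its gradient by a martingale decomposition of the kind used by Aizenman and Wehr~\cite{AW}.

Order $\Z^d$ lexicographically. Let $\mathcal F_x$ be the $\sigma$-field generated by the $h_y$ with $y\preceq x$, and $\mathcal F_x^-$ the one generated by the $h_y$ with $y\prec x$. For a bounded measurable function $f$ of $h$, define
\[
P_xf=\E\Bigl[\int_{h'}^{h_x}f(h^{x,t})\,dt\ \Big|\ \mathcal F_x\Bigr].
\]
Here $h^{x,t}$ is $h$ with its coordinate at $x$ replaced by $t$, and $h'$ is an independent standard Gaussian which is also averaged over. The variable $P_xf$ is $\mathcal F_x$-measurable and has mean zero given $\mathcal F_x^-$. So $P_xf$ and $P_yf'$ are orthogonal whenever $x\neq y$. As a function of $h_x$, it has derivative $\E[f\mid\mathcal F_x]$. The Gaussian Poincar\'e inequality and Gaussian integration by parts in this one coordinate give
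\begin{equation}\label{eq:P}
\|P_xf\|\leq\|f\|\qquad\text{and}\qquad\E[h_xP_xf]=\E f .
\end{equation}
We can now define the constant in Theorem~\ref{thm:clt}:
\begin{equation}\label{eq:psi}
\psi_x:=\frac{\eps}{2m}P_x\eta_x,\qquad v:=\|\psi_0\| .
\end{equation}
The field $(\psi_x,h_x)_{x\in\Z^d}$ is stationary, and it does not depend on the boundary conditions.

\begin{lemma}\label{lem:v}
We have $\E[h_0\psi_0]=\eps$ and $\eps<v\leq\eps/\sqrt m$.
\end{lemma}
\begin{proof}
The identity follows from~\eqref{eq:P}. So does the upper bound, since $\|\eta_0\|^2\leq2\E\eta_0=4m$. By the Cauchy--Schwarz inequality $v\geq\eps$, with equality only if $\psi_0=\eps h_0$. In that case $\E[\eta_0\mid\mathcal F_0]=2m>1$ almost surely. But if $\eps h_0>2d$, then the spin at $0$ has positive conditional mean whatever its neighbours are. So $\mu^-(\sigma_0)>0$ and $\eta_0<1$ on an event in $\mathcal F_0$ of positive probability, which rules out equality.
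\end{proof}

\begin{lemma}[Linearisation lemma]\label{lem:linear}
As $N\to\infty$,
\[
N^{d/2}M_N+N^{-d/2}\sum_{x\in\Lambda_N}\psi_x\longrightarrow0\qquad\text{in probability.}
\]
\end{lemma}
\begin{proof}
Let $x\in\Lambda_N^\circ$. By Theorem~\ref{thm:key}(i)--(ii) and~\eqref{eq:local},
\[
\|\mu_{N,a}(\sigma_x)-\mu^+_{Q_x,a}(\sigma_x)\|=o(1).
\]
The variable $\mu^+_{Q_x,a}(\sigma_x)-\mu^+(\sigma_x)$ lies in $[0,2]$ by monotonicity. Its mean is $m_r-m+o(1)=o(1)$ by~\eqref{eq:shift}, so its norm is also $o(1)$. The same holds for the minus phase at $-a$. By~\eqref{eq:grad}, it follows that $\|\partial_xY_N-\eps\eta_x\|=o(1)$ uniformly in $x\in\Lambda_N^\circ$. For the other $o(N^d)$ vertices of $\Lambda_N$ this norm is at most $2\eps$.

We have $P_x(\partial_xY_N)=\E[Y_N\mid\mathcal F_x]-\E[Y_N\mid\mathcal F_x^-]$. As $Y_N$ has mean zero and depends only on the field in $\Lambda_N$, these terms sum over $x\in\Lambda_N$ to $Y_N$. Orthogonality and~\eqref{eq:P} now give
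\[
\Bigl\|Y_N-2m\sum_{x\in\Lambda_N}\psi_x\Bigr\|^2=\sum_{x\in\Lambda_N}\bigl\|P_x(\partial_xY_N-\eps\eta_x)\bigr\|^2=o(N^d).
\]
Since $\|\sum_{x\in\Lambda_N}\psi_x\|=vN^{d/2}$ and $m_r\to m$, the lemma follows from Theorem~\ref{thm:key}(iii).
\end{proof}

\begin{lemma}\label{lem:joint}
Let $(B,B')$ be a planar Brownian motion independent of $h$, whose coordinates are standard and have correlation $\eps/v$. Fix $t_1,\dots,t_k>0$ and put $N_i=\lceil t_iN\rceil$. Then, jointly with $h$,
\[
N^{-d/2}\Bigl(-N_i^dM_{N_i},\ \sum_{x\in\Lambda_{N_i}}h_x\Bigr)_{i=1}^k\ \longrightarrow\ \bigl(vB(t_i^d),\,B'(t_i^d)\bigr)_{i=1}^k\qquad\text{in law.}
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:linear} we may replace $-N_i^dM_{N_i}$ with $\sum_{x\in\Lambda_{N_i}}\psi_x$. For fixed $L$, let $\psi_x^L$ be the conditional expectation of $\psi_x$ given the field in $x+[-L,L]^d$. Since the $h_y$ are independent, $\psi_x^L$ is again $\mathcal F_x$-measurable with mean zero given $\mathcal F_x^-$. So the differences $\psi_x-\psi_x^L$ are orthogonal. Replacing $\psi$ with $\psi^L$ therefore changes each normalised sum by $O(\|\psi_0-\psi_0^L\|)$ in $L^2$, uniformly in $N$, and this tends to $0$ as $L\to\infty$.

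The stationary field $(\psi_x^L,h_x)$ is finitely dependent and uncorrelated at distinct sites, and $\E[h_0\psi_0^L]=\eps$. It has all moments, because $|\psi_x^L|\leq C(1+|h_x|)$. Apply the central limit theorem for locally dependent variables~\cite{CS} to linear combinations of the sums. As the boxes are nested and $|\Lambda_{N_i}|/N^d\to t_i^d$, we obtain the stated Gaussian limit with $\|\psi_0^L\|$ in place of $v$.

For any finite $J\subset\Z^d$, only boundedly many terms depend on $(h_y)_{y\in J}$, and omitting them does not affect the limit. So the limit is independent of $h$. Finally let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
This follows from Lemmas~\ref{lem:v} and~\ref{lem:joint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
For (i), work on the event of Theorem~\ref{thm:key}. The ground state just after time $M_N$ lies in $\Omega^+$ and has magnetisation $(m+o(1))N^d$. The one just before lies in $\Omega^-$ and has magnetisation $-(m+o(1))N^d$. So $(m+o(1))N^d$ spins flip at time $M_N$.

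As observed in~\cite{DYZ}, almost surely every avalanche is connected. Indeed, the energy costs of flipping the components of an avalanche at time $M$ are non-negative and sum to zero, so each is zero. Thus $M|D|+\eps\sum_{x\in D}h_x$ is an integer for every component $D$. If there were two components, eliminating $M$ would give one of countably many non-trivial linear equations in $h$, an event of probability zero.

Hence every later avalanche lies in a minus cluster of the state just after $M_N$, and every earlier one lies in a plus cluster of the state just before. All these clusters have at most $\lambda$ vertices.

For (ii), fix $\delta\in(0,1/4]$ and work also on the event of Lemma~\ref{lem:two}. Let $M$ lie between $M_N$ and $M_N+uN^{-d}$, so that $M\in[-a,a]$. The right side of~\eqref{eq:odds} is at most $2\beta N^d$, so $p(M)$ is bounded away from $0$ and $1$. By Lemma~\ref{lem:two}, the two conditional means in~\eqref{eq:odds} are then within $2\delta N^d$ of $mN^d$ and $-mN^d$ respectively. Integrating~\eqref{eq:odds} and letting $\delta\to0$ shows that $\log\frac{p}{1-p}$, evaluated at $M_N+uN^{-d}$, tends to $2\beta mu$ in probability. At this field, $N^{-d}\mu_{N,M}(S)-(2p-1)m$ tends to $0$ in probability, which gives the result.
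\end{proof}

\section{Size dependence at zero mean field}\label{sec:meta}
Theorem~\ref{thm:key} describes $\mu_{N,0}$ unless $M_N$ is very close to zero. The next lemma shows that this happens only finitely often.

\begin{lemma}\label{lem:anti}
Almost surely $|M_N|>w$ for all large $N$.
\end{lemma}
\begin{proof}
Let $\bar h$ be the average of $h$ over $\Lambda_N$. Adding $t$ to every $h_x$ decreases $M_N$ by $\eps t$. So $M_N+\eps\bar h$ is a function of $(h_x-\bar h)_{x\in\Lambda_N}$, and is therefore independent of $\bar h$. Since $\bar h$ is Gaussian with variance $N^{-d}$, the variable $M_N$ has a density bounded by $N^{d/2}/(\eps\sqrt{2\pi})$. Hence
\[
\P[|M_N|\leq w]\leq\eps^{-1}N^{-d/2}(\log N)^2 .
\]
This is summable for $d\geq3$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Almost surely, for all large $N$ the conclusions of Theorem~\ref{thm:key} hold and $|M_N|>w\geq w/\beta$. Then $\mu_{N,0}(\Omega^{s_N})\to1$. Apply~\eqref{eq:local} with $x=0$, and recall that $\mu^\pm_{Q_0,0}\to\mu^\pm$ because $r\to\infty$. This gives $\mu_{N,0}(f)-\mu^{s_N}(f)\to0$ for increasing local $f$, and so for all local $f$ by linearity.

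To finish (i) we must show that each sign occurs infinitely often. For any $n_0$, any sign $s$ and any $t_1,\dots,t_k>0$, Lemma~\ref{lem:joint} gives
\[
\P[s_n=s\text{ for all }n\geq n_0]\leq\lim_{N\to\infty}\P[s_{\lceil t_iN\rceil}=s\text{ for all }i]=\P[B(t_i^d)>0\text{ for all }i].
\]
The right side tends to $0$ as the $t_i$ run through the positive rationals, as required.

By Lemma~\ref{lem:joint}, $(h,s_N)$ converges in law to $(h,\xi)$. The law of $h$ does not depend on $N$, so by approximation in $L^1$ this convergence may be tested against bounded measurable functions of $h$. In particular $(h,\mu^{s_N})\to(h,\mu^\xi)$ in law, and (ii) follows from (i).

For (iii), let $W_N=\int_0^1\mathbf 1\{s_{\lceil tN\rceil}=+\}\,dt$ be the proportion of $n\leq N$ with $s_n=+$. By (i), almost surely
\[
\kappa_N-\bigl(W_N\delta_{\mu^+}+(1-W_N)\delta_{\mu^-}\bigr)\to0
\]
weakly. For bounded measurable $f$ and $k\geq1$, Lemma~\ref{lem:joint} and dominated convergence give
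\[
\E\bigl[f(h)W_N^k\bigr]=\int_{[0,1]^k}\E\Bigl[f(h)\prod_{i=1}^k\mathbf 1\{s_{\lceil t_iN\rceil}=+\}\Bigr]\,dt_1\cdots dt_k\ \longrightarrow\ \E[f(h)]\,\E[W^k].
\]
As $W_N$ is bounded, $(h,W_N)$ converges in law to $(h,W)$, and (iii) follows in the same way as (ii).
\end{proof}

\begin{remark}
Suppose that in $\kappa_N$ the $n$th box is given weight $(n^d-(n-1)^d)/N^d$ instead of $1/N$. The same proof then replaces $W$ with $\int_0^1\mathbf 1\{B(t)>0\}\,dt$. This has the arcsine law, as in K\"ulske's mean-field theorem~\cite{Kulske}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
By Lemma~\ref{lem:joint} the probability tends to $\P[B(1)B'(1)<0]$. For standard Gaussians with correlation $\eps/v$ this equals $\frac1\pi\arccos(\eps/v)$, which is positive by Lemma~\ref{lem:v}.
\end{proof}

\end{document}
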